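# Open Strings and D-Branes in Generalised Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the constraints that $\kappa$-symmetry of the open Green–Schwarz string imposes on a D$p$-brane. The solution holds for every $p$, to all orders in the bosonic and fermionic fields, and in any background of generalised type II supergravity. The constraints are shown to be equivalent to a Dirac equation and a Born–Infeld equation, both given in closed form. In ordinary supergravity these are the equations of the known D-brane action. In a generalised background the Killing vector supplies a field-dependent electric current, and for $p\ge1$ the equations do not follow from an action of Born–Infeld type.

## 1 Introduction

Chu, Howe and Sezgin [1] considered a type II string whose boundary lies in a supermanifold $M$ of dimension $(p+1|16)$, embedded in the target superspace $\underline M$. They found that $\kappa$-symmetry at the boundary requires the superembedding condition of [2], together with a constraint on the two-form $\mathcal F=dA-B$. They solved these constraints at the linearised level in flat space, obtaining the super Maxwell multiplet, and they expected the full constraints to give the equations of the D-brane actions [3].

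A good deal has since been learned about the nonlinear problem. In ordinary supergravity, superfield equations for D-branes follow from a generalised action principle [4], and Green–Schwarz actions can be built from superembeddings [5]. The constraints have been rederived with a supersymmetric worldsheet [6] and extended to include boundary fermions [7]. The D9-brane was analysed in [8]. The pure spinor string gives corresponding equations in flat space [9] and in $AdS_5\times S^5$ [10].

All of this work assumes an ordinary supergravity background. Wulff and Tseytlin [11] showed, however, that $\kappa$-symmetry of the closed string requires less. It leads to the generalised supergravity equations of [12], in which the dilaton gradient is replaced by two vectors $X_a$ and $K_a$, the second a Killing vector. The $\eta$-deformation of $AdS_5\times S^5$ is of this kind. For $K\neq0$ there is in general neither a gauge-invariant dilaton nor a set of ordinary RR potentials, so the usual D-brane action is not available. Araujo et al. [13] argued, from a probe action in Yang–Baxter backgrounds, that $K$ acts as a current on the brane. To our knowledge the equations that the open string imposes in a generalised background have not been found.

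In this paper we obtain the following results.

1. In every generalised background, and for every $p$, the constraints of [1] are equivalent to the equations $\Psi=0$ and $\mathcal B_a=0$, with $\Psi$ and $\mathcal B_a$ given in (18) and (24). Every solution of the constraints satisfies these equations, and every solution of the equations on an ordinary worldvolume extends to a unique solution of the constraints.
2. In ordinary supergravity these are the Euler–Lagrange equations of [3], to all orders in the fermions.
3. In a generalised background the gauge field equation acquires the terms shown in (34). Its divergence gives no further condition. For $p\geq1$ it follows from an action of Born–Infeld type only if $K=0$.

The first and third results are new. The second recovers the known situation [4, 5] and checks the formulae.

Our statements are local, and concern a single timelike brane with subcritical electric field. The method is to compute the commutator of two $\kappa$-transformations, which requires no action. The Dirac equation is the obstruction to closure, and the Jacobi identity controls everything that follows from it.

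## 2 Open Type II Strings in a Generalised Background

We write the target frame as $(E^a,E^\alpha,\bar E^{\bar\alpha})$, with $a=0,\dots,9$. The two sixteen-component spinors have equal chirality in type IIB and opposite chirality in type IIA.

Fields take values in an auxiliary Grassmann algebra. All vector fields and variations are taken to be even, so that their spinor components anticommute and the usual formulae of differential geometry apply. A vector field $U$ has components $(U^a,u,\bar u)$. We write $\gamma(v)=v_a\gamma^a$. The $\gamma$-matrix identities we need are in the Appendix.

### 2.1 The Background and the Boundary Constraints

For a spinor $\nu$ with a lower index, define

$$
\tau_\nu(u,v)=(u\nu)\,v-(v\nu)\,u+(u\gamma^av)\,\gamma_a\nu . \tag{1}
$$

The torsion and the three-form $H=dB$ allowed by bulk $\kappa$-symmetry are given in eqs. (3.9), (3.14), (3.15), (3.20) and (3.22) of [11]. Evaluated on vector fields, they read

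$$
T^a(U,V)=i\,(u\gamma^av+\bar u\gamma^a\bar v), \tag{2}
$$

$$
H(U,V,W)=H_{abc}U^aV^bW^c+i\sum_{\rm cyclic}U^a\,(v\gamma_aw-\bar v\gamma_a\bar w), \tag{3}
$$

$$
T(U,V)=\tau_\chi(u,v)+\tfrac18\Big[V^a\big(H_{abc}\gamma^{bc}u+\mathcal S\gamma_a\bar u\big)-(U\leftrightarrow V)\Big]+U^aV^bT_{ab}, \tag{4}
$$

$$
\nabla_U\chi=(u\chi)\chi+\tfrac i2\Big[\gamma(X+K)u+\tfrac1{12}H_{abc}\gamma^{abc}u+\tfrac18\gamma_a\mathcal S\gamma^a\bar u\Big]+U^a\nabla_a\chi . \tag{5}
$$

Here $T$ is the unbarred spinor component of the torsion, $\chi$ is a dilatino and $\mathcal S^{\alpha\bar\beta}$ is the RR bispinor. The formulae for $\bar T$ and $\nabla\bar\chi$ follow by exchanging barred and unbarred spinors and sending

$$
H_{abc}\to-H_{abc},\qquad K\to-K,\qquad \mathcal S\to-\mathcal S^T. \tag{6}
$$

These equations are derived in [11] for type IIB. We take the same equations, with the barred chirality reversed, to define a generalised IIA background. Ordinary supergravity is the case in which $\chi$ and $\bar\chi$ are the spinor derivatives of a superfield $\phi$. Then $X=d\phi$ and $K=0$.

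The action of the open string is

$$
I_{\rm string}=-\int_\Sigma\big(d^2\xi\,\sqrt{-g}+B\big)+\int_{\partial\Sigma}A ,
$$

where $\partial\Sigma\subset M$ and $A$ is a one-form on $M$. A displacement of the endpoint along a vector field $D$ on $M$ produces the boundary term

$$
\int d\tau\,\big[E^a(D)\,\Pi_a+\mathcal F(D,\partial_\tau)\big],
$$

where $\Pi_a$ is the momentum flux through the boundary. As in [1, 7], boundary $\kappa$-symmetry is the requirement that this vanish identically along sixteen odd directions. Thus $M$ carries a distribution of rank $(0|16)$ whose sections satisfy

$$
E^a(D)=0,\qquad i_D\mathcal F=0 , \tag{7}
$$

while $d\mathcal F=-H$. No dilaton enters this step, so (7) holds in a generalised background as well.

### 2.2 The Constraints at Dimension Zero

Let $W$ be an ordinary manifold with coordinates $\sigma^m$, $m=0,\dots,p$. It carries a map $z:W\to\underline M$ and a two-form $\mathcal F=dA-z^*B$. We denote the components of $\partial_mz$ by $(e_m^a,\psi_m,\bar\psi_m)$ and put

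$$
g_{mn}=e_m\cdot e_n,\qquad N_{mn}=g_{mn}+\mathcal F_{mn},\qquad \mu=\sqrt{-\det N}.
$$

We assume throughout that $g$ is Lorentzian and that $\det N<0$. The inverse of $N$ is $N^{mn}=G^{mn}+\Theta^{mn}$, with $G$ symmetric and $\Theta$ antisymmetric. Define the ten-dimensional vectors $\rho^m,\bar\rho^m$ and the matrix $R$ by

$$
\rho^m=2N^{mn}e_n,\qquad \bar\rho^m=2N^{nm}e_n,\qquad 1+R=e_m\otimes\rho^m=\bar\rho^m\otimes e_m . \tag{8}
$$

From $N+N^T=2g$ it follows that

$$
R^TR=1,\qquad R\rho^m=\bar\rho^m,\qquad \rho^m\cdot\rho^n=\bar\rho^m\cdot\bar\rho^n=4G^{mn}.
$$

It also follows that, for any vector $k$, the worldvolume vector $t^m=-i\rho^m\cdot k$ obeys

$$
t^me_m=-i(1+R)k,\qquad t^m\mathcal F_{mn}=i\,e_n\cdot(1-R)k . \tag{9}
$$

Scaling $\mathcal F$ to zero connects $R$ to the reflection in the $9-p$ normal directions. Hence, for $p$ odd in IIB and $p$ even in IIA, there is a real matrix $S$ from unbarred to barred spinors such that

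$$
S^T\gamma^aS=R^a{}_b\gamma^b\equiv\gamma'^a . \tag{10}
$$

It is unique up to a sign, which distinguishes brane from antibrane. The matrix $R$ is the familiar gluing matrix. The use of its spin lift $S$ goes back to [14]; see also [8].

Now let $M$ satisfy (7). By a *slice* we mean a submanifold $W\subset M$ of dimension $(p+1|0)$ transverse to the odd distribution. Take two sections $D,D'$ of the distribution, with spinor components $(u,\bar u)$ and $(v,\bar v)$, and put $k^a=u\gamma^av$ and $\bar k^a=\bar u\gamma^a\bar v$. Modulo the distribution, $[D,D']=t^m\partial_m$ for some $t^m$. Equation (2) and the identity $d\mathcal F=-H$ give

$$
t^me_m=-i(k+\bar k),\qquad t^m\mathcal F_{mn}=i\,e_n\cdot(k-\bar k).
$$

Therefore $N_{nm}t^m=-2i\,e_n\cdot k$, and so $\bar k=Rk$.

Since $\gamma^0$ is definite, this relation shows that $\bar u$ vanishes whenever $u$ does. The distribution is thus the graph of a linear map, and that map satisfies (10). Its sections have the form

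$$
V_\epsilon=(0,\ \epsilon,\ S\epsilon). \tag{11}
$$

### 2.3 The $\kappa$-Algebra and the Dirac Equation

We return to an arbitrary configuration on $W$. A general variation will be labelled by a pair $(V,a)$:

$$
\delta z=V,\qquad \delta A=i_VB+a,\qquad \delta\mathcal F=-i_VH+da .
$$

Exact terms in $a$ are immaterial. We need three special cases:

- a reparametrisation $L_t$ is $(t^m\partial_mz,\ i_t\mathcal F)$;
- a $\kappa$-transformation $\delta_\epsilon$ is $(V_\epsilon,0)$;
- $Z_\nu$ is the variation with $V=(0,0,S\nu)$ and $a=0$.

A sum of variations of the first two kinds, with parameters that may be local functions of the fields, will be called a *gauge variation*.

We vary tensors covariantly, so that $\delta\big(E^A(\partial_m)\big)=\nabla_mV^A+T^A(V,\partial_m)$. Introduce

$$
\Lambda_m=S^{-1}\bar\psi_m-\psi_m,\qquad \Lambda_a=\rho^m_a\Lambda_m,\qquad \psi_a=\rho_a^m\psi_m,\qquad \chi'=S^T\bar\chi . \tag{12}
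$$

Put $k_m^a=\epsilon\gamma^a\psi_m$, $\ell^a_m=\epsilon\gamma^a\Lambda_m$ and $\bar k_m=R(k_m+\ell_m)$. Then (2) and (3) give

$$
\delta_\epsilon e_m=i(k_m+\bar k_m),\qquad \delta_\epsilon N_{mn}=2i\,(e_m\cdot k_n+e_n\cdot\bar k_m). \tag{13}
$$

For any variation, (8) implies

$$
\begin{aligned}
\delta R&=\delta e_m\otimes\rho^m+\bar\rho^m\otimes\delta e_m-\tfrac12\,\delta N_{mn}\,\bar\rho^m\otimes\rho^n,\\
\delta\rho^m&=2N^{mn}\delta e_n-N^{mk}\,\delta N_{kl}\,\rho^l ,
\end{aligned} \tag{14}
$$

and (10) implies $S^{-1}\delta S=\frac14(R^T\delta R)_{ab}\gamma^{ab}$. Inserting (13), we find $R^T\delta_\epsilon R=i(\ell_m\otimes\rho^m-\rho^m\otimes\ell_m)$, and hence

$$
S^{-1}\delta_\epsilon S=\tfrac i2(\epsilon\gamma_a\Lambda_b)\gamma^{ab},\qquad
\delta_\epsilon\rho^m_a=-2iN^{mn}\,\epsilon\gamma_a\Lambda_n-i\rho^m_b\,\epsilon\gamma^b\psi_a . \tag{15}
$$

The commutator of two variations $(V_1,0)$ and $(V_2,0)$ is the variation with

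$$
V^A=\delta_1V_2^A-\delta_2V_1^A-T^A(V_1,V_2),\qquad a_m=H(V_1,V_2,\partial_m). \tag{16}
$$

For $[\delta_\epsilon,\delta_\eta]$, with $k^a=\epsilon\gamma^a\eta$, this gives $V^a=-i\big((1+R)k\big)^a$ and $a_m=ie_m\cdot(1-R)k$. By (9), both are accounted for by the reparametrisation $t^m=-i\rho^m\cdot k$.

What remains has only spinor components $(w,\bar w)$. Variations of the parameters drop out of the combination $S^{-1}\bar w-w$, which equals

$$
S^{-1}(\delta_\epsilon S)\eta-S^{-1}(\delta_\eta S)\epsilon+\tau_{\chi-\chi'}(\epsilon,\eta)+i(\epsilon\gamma^a\eta)\Lambda_a=\tau_\Psi(\epsilon,\eta). \tag{17}
$$

The equality follows from (15) and the Fierz identity (A.2), with

$$
\boxed{\ \Psi=\tfrac i2\gamma^a\Lambda_a+\chi-S^T\bar\chi\ } \tag{18}
$$

We have therefore shown, without using any field equation on $W$, that

$$
[\delta_\epsilon,\delta_\eta]=L_t+\delta_w+Z_{\tau_\Psi(\epsilon,\eta)} . \tag{19}
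$$

This also holds for field-dependent parameters. The trace of the linear map $\eta\mapsto\tau_\Psi(\epsilon,\eta)$ is a non-zero multiple of $\epsilon\Psi$. The algebra thus closes precisely when $\Psi=0$.

### 2.4 The Born–Infeld Equation

We next compute the variation of $\Psi$. Define $P=\mathcal S\,(S^T)^{-1}$ and

$$
\omega_{m\,ab}=(R^T\nabla_mR)_{ab}-\tfrac12e_m^c\big(H_{cab}+H_{cde}R^d{}_aR^e{}_b\big)-i\big(\psi_m\gamma_a\Lambda_b-\psi_m\gamma_b\Lambda_a\big), \tag{20}
$$

and put $\omega_{abc}=\rho^m_a\omega_{m\,bc}$. From (12),

$$
\delta_\epsilon\Lambda_m=(S^{-1}\nabla_mS)\epsilon-(S^{-1}\delta_\epsilon S)(\psi_m+\Lambda_m)+S^{-1}\bar T(V_\epsilon,\partial_m)-T(V_\epsilon,\partial_m).
$$

No derivative of $\epsilon$ survives. We insert (4) and use (17) with $\eta=\psi_m$. This produces a term $i(\epsilon\gamma^b\psi_m)\Lambda_b$, which in $\delta_\epsilon\Lambda_a$ cancels the last term of $\delta_\epsilon\rho_a^m$. The result is

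$$
\begin{aligned}
\delta_\epsilon\Lambda_a={}&\tfrac14\omega_{abc}\gamma^{bc}\epsilon-\tfrac18(\delta^b_a+R^b{}_a)(P^T\gamma_b+P\gamma'_b)\epsilon-2iN^{mn}(\epsilon\gamma_a\Lambda_n)\Lambda_m\\
&-\tfrac i2(\epsilon\gamma_b\Lambda_c)\gamma^{bc}\Lambda_a+\tau_{\chi'}(\epsilon,\Lambda_a)-\tau_\Psi(\epsilon,\psi_a).
\end{aligned} \tag{21}
$$

The variation of $\chi$ is (5) with $u=\epsilon$ and $\bar u=S\epsilon$. That of $\chi'$ is

$$
\delta_\epsilon\chi'=(\epsilon\chi')\chi'-\tfrac i2(\epsilon\gamma_b\Lambda_c)\gamma^{bc}\chi'+\tfrac i2\Big[(X-K)_a\gamma'^a-\tfrac1{12}H_{abc}\gamma'^{abc}-\tfrac18\gamma'_aP^T\gamma^a\Big]\epsilon .
$$

We combine these using $\gamma^a\gamma^{bc}\Lambda_a=\gamma^{bc}\gamma^a\Lambda_a+2\gamma^c\Lambda^b-2\gamma^b\Lambda^c$. Up to terms proportional to $\Psi$, we obtain $\delta_\epsilon\Psi=\frac i2Y\epsilon$, where

$$
\begin{aligned}
Y\epsilon={}&\Big[\tfrac14\omega_{abc}\gamma^a\gamma^{bc}+\tfrac1{12}H_{abc}(\gamma^{abc}+\gamma'^{abc})+\gamma(X+K)-(X-K)_a\gamma'^a-\tfrac18\gamma^a(P+P^T)\gamma_a\Big]\epsilon\\
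&-2i\big[(\epsilon\chi)\chi-(\epsilon\chi')\chi'\big]+(Y_1+Y_2+Y_3+Y_4)\epsilon ,
\end{aligned} \tag{22}
$$

$$
\begin{aligned}
Y_1\epsilon&=-2iN^{mn}(\epsilon\gamma_b\Lambda_n)\gamma^b\Lambda_m, &\qquad Y_2\epsilon&=-i(\epsilon\gamma_b\Lambda_c)(\gamma^c\Lambda^b-\gamma^b\Lambda^c),\\
Y_3\epsilon&=(\epsilon\gamma_b\Lambda_c)\gamma^{bc}\chi, & Y_4\epsilon&=\gamma^b\,\tau_{\chi'}(\epsilon,\Lambda_b).
\end{aligned}
$$

Let $\langle Y\rangle_a=\frac1{16}{\rm tr}(\gamma_aY)$ be the one-form part of $Y$. The three-forms and the terms quadratic in $\chi$ or $\chi'$ do not contribute to it. With $\lambda=\gamma^a\Lambda_a$, the Appendix gives

$$
\begin{aligned}
\langle Y_1\rangle_a&=-iN^{mn}\Lambda_m\gamma_a\Lambda_n, &\qquad \langle Y_2\rangle_a&=0,\\
\langle Y_3\rangle_a&=-\Lambda_a\chi+\tfrac7{16}\lambda\gamma_a\chi, & \langle Y_4\rangle_a&=-\tfrac7{16}\lambda\gamma_a\chi' .
\end{aligned} \tag{23}
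$$

Since $\chi-\chi'=\Psi-\frac i2\lambda$ and $\lambda\gamma_a\lambda=0$, the terms with coefficient $\frac7{16}$ cancel modulo $\Psi$. Thus $\langle Y\rangle_a$ equals, modulo $\Psi$,

$$
\boxed{\ \mathcal B_a=\tfrac12\omega^b{}_{ba}+(X+K)_a-(X-K)_bR^b{}_a+\tfrac18{\rm tr}(\gamma_aP)-iN^{mn}\Lambda_m\gamma_a\Lambda_n-\Lambda_a\chi\ } \tag{24}
$$

### 2.5 Solution of the Full Constraints

Suppose first that $M$ satisfies (7). The flow of the vector field (11) moves one slice into another. Because $i_D\mathcal F=0$, it acts on the fields of the slice as $\delta_\epsilon$. The bracket of two such vector fields is tangent to $M$, so the last term in (19) vanishes. Hence $\Psi=0$ on every slice. It follows that $\delta_\epsilon\Psi=0$, and therefore $\mathcal B_a=0$.

For the converse we must show that there are no further conditions. Work in the algebra of local functions of $z$ and $\mathcal F$. Let $\mathcal J_0$ be the ideal generated by $\Psi$ and its worldvolume derivatives, and let $\mathcal J$ be the ideal generated in the same way by $\Psi$ and $\mathcal B_a$. A variation whose action on $z$ and $\mathcal F$ lies in one of these ideals maps every local function into that ideal. We fix a target Lorentz frame and take the parameters $\epsilon,\eta,\zeta$ to be constant.

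**The variation of $\Psi$ contains only $\mathcal B_a$.** Take the commutator of (19) with $\delta_\zeta$. The commutator with $L_t$ is a reparametrisation, and the commutator with $\delta_w$ is a gauge variation modulo $\mathcal J_0$. Acting on $z$, we therefore have

$$
[\delta_\zeta,[\delta_\epsilon,\delta_\eta]]=\text{gauge variation}+\tfrac i2\,Z_{\tau_{Y\zeta}(\epsilon,\eta)}\pmod{\mathcal J_0}.
$$

A gauge variation of $z$ is determined by its vector and unbarred components, and these vanish for $Z$. The Jacobi identity then gives

$$
\tau_{Y\zeta}(\epsilon,\eta)+\tau_{Y\epsilon}(\eta,\zeta)+\tau_{Y\eta}(\zeta,\epsilon)=0\pmod{\mathcal J_0}. \tag{25}
$$

We show in the Appendix that the solutions of this linear condition are exactly the one-forms. Hence

$$
\delta_\epsilon\Psi=\tfrac i2\,\gamma(\mathcal B)\,\epsilon\pmod{\mathcal J_0}. \tag{26}
$$

Since (22) contains no derivative of $\epsilon$, this holds for local parameters too.

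**The variation of $\mathcal B_a$ contains nothing new.** Write $\delta_\epsilon\mathcal B_a=\epsilon^\alpha b_{a\alpha}$. By (19) and (26), $[\delta_\epsilon,\delta_\eta]\Psi$ lies in $\mathcal J$. Evaluating the same commutator by applying (26) twice gives

$$
b_{a\alpha}\gamma^a_{\beta\gamma}+b_{a\beta}\gamma^a_{\alpha\gamma}=0\pmod{\mathcal J}.
$$

The tensor $b_{a\alpha}\gamma^a_{\beta\gamma}$ is then antisymmetric in its first pair of spinor indices and symmetric in its last pair, so it vanishes. Thus $b_{a\alpha}\in\mathcal J$, and $\delta_\epsilon\mathcal J\subset\mathcal J$.

**Construction of $M$.** We now extend a solution along the odd directions, in the spirit of the rheonomic approach [4, 15]. Let $\Phi=(z,\mathcal F)$ solve $\Psi=\mathcal B_a=0$ on $W$. Introduce sixteen odd coordinates $\theta$ and set

$$
\Phi(\theta)=e^{\delta_\theta}\Phi .
$$

The series terminates. Each $\Phi(\theta)$ is a solution, because $\mathcal J$ is invariant. By the formula for the derivative of the exponential, $\eta^\alpha\partial_\alpha\Phi(\theta)$ is the variation

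$$
\sum_{n\ge0}\frac{(-{\rm ad}\,\delta_\theta)^n}{(n+1)!}\,\delta_\eta
$$

evaluated on $\Phi(\theta)$. Consider the set of variations that equal a gauge variation modulo $\mathcal J$. By (19) and the invariance of $\mathcal J$, this set is preserved by ${\rm ad}\,\delta_\theta$. Consequently

$$
\eta^\alpha\partial_\alpha\Phi(\theta)=(L_t+\delta_w)\,\Phi(\theta), \tag{27}
$$

where $t$ and $w$ are linear in $\eta$, with $t=0$ and $w=\eta$ at $\theta=0$.

On $M=W\times\mathbb R^{0|16}$ put $D_\eta=\eta^\alpha\partial_\alpha-t^m\partial_m$. These vector fields span a distribution of rank $(0|16)$, and $z_*D_\eta=V_w$. So $z$ is an immersion, and the first constraint in (7) holds.

Extend $\mathcal F$ from the slices of constant $\theta$ to $M$ by imposing the second constraint. It remains to check that $d\mathcal F+H=0$. There are four kinds of component.

- On $(\partial_m,\partial_n,\partial_k)$ this is the Bianchi identity of $\Phi(\theta)$.
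- On $(D,\partial_m,\partial_n)$, equation (27) gives $d\mathcal F=\delta_w\mathcal F_{mn}=-H(D,\partial_m,\partial_n)$.
- On $(D,D',\partial_n)$ we have $d\mathcal F=-\mathcal F([D,D'],\partial_n)$. Equation (2) fixes $[D,D']$ modulo the distribution, and (9) then gives $-H(D,D',\partial_n)$.
- On $(D,D',D'')$ both terms vanish.

Hence $\mathcal F+B$ is closed, and is locally of the form $dA$.

Finally, let $M'$ be any solution of (7) having $W$ as a slice, with the same sign of $S$. The flows of the vector fields $V_\theta$ starting from $W$ define coordinates $(\sigma,\theta)$ on $M'$, and in these coordinates its fields are $e^{\delta_\theta}\Phi$. So $M'$ coincides with $M$.

We have proved the first result. *In any generalised type II background, the local solutions of the constraints (7) with a chosen slice, taken up to superdiffeomorphisms fixing the slice and gauge transformations of $A$, are in one-to-one correspondence with the solutions of $\Psi=0$ and $\mathcal B_a=0$ on that slice.*

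## 3 The D-Brane Equations and the Born–Infeld Action

In this section we compare the equations with those of the usual action, first in ordinary supergravity and then for $K\neq0$.

### 3.1 Ordinary Supergravity

When a dilaton superfield exists, the D-brane action is

$$
I=-\int_W d^{p+1}\sigma\;e^{-\phi}\mu+I_{WZ}. \tag{28}
$$

We use two known facts about it.

First, it is invariant under $\delta_\epsilon$, for the sign of $S$ that matches the sign of $I_{WZ}$ [3, 14]. The invariance is an algebraic identity in $\psi_m,\bar\psi_m,\chi,\bar\chi$.

Second, the variation of $I_{WZ}$ under $(V,0)$ is the integral of the RR field strengths, contracted with $V$ and multiplied by $e^{\mathcal F}$. The only components of these field strengths with two spinor indices have one barred and one unbarred index. Those with a single unbarred index are linear in $\bar\chi$, and those with a single barred index are linear in $\chi$. There are no components with more than two spinor indices [3, 16].

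Take $V=(0,\eta,S\eta')$ and $a=0$. By the calculation that gave (13), the first term of (28) varies into $\int e^{-\phi}\mu\,(\eta\pi+\eta'\pi')$, where

$$
\pi=\chi-\tfrac i2\gamma(\rho^m)\psi_m,\qquad \pi'=\chi'-\tfrac i2\gamma(\rho^m)S^{-1}\bar\psi_m .
$$

By the second fact, $I_{WZ}$ varies into $\int e^{-\phi}\mu\,(\eta s'+\eta's)$, with $s$ linear in the unbarred spinors and $s'$ linear in the barred ones. Invariance for $\eta=\eta'$ forces $s=-\pi$ and $s'=-\pi'$. Since $\pi-\pi'=\Psi$,

$$
\delta I=\int e^{-\phi}\mu\,(\eta-\eta')\Psi . \tag{29}
$$

The fermionic equation is therefore $\Psi=0$. Other forms of it can be found in [4, 17].

Every variation is the sum of a reparametrisation, a variation of the type just considered, and a variation with

$$
V=(v^a,0,0),\qquad a_m=-e_m\cdot v . \tag{30}
$$

Write the response of $I$ to (30) as $\int v^a\mathcal E_a$. Let $\Delta_\eta$ be the variation with $V=(0,\eta,0)$ and $a=0$, where $\eta$ has compact support. By (16), $[\delta_\epsilon,\Delta_\eta]$ is (30) with $v^a=-i\epsilon\gamma^a\eta$, plus a spinor variation.

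Since $\delta_\epsilon I=0$, we have $\delta_\epsilon\Delta_\eta I=[\delta_\epsilon,\Delta_\eta]I$. On a configuration with $\Psi=0$, equations (26) and (29) turn this into

$$
\mathcal E_a=\tfrac12e^{-\phi}\mu\,\mathcal B_a .
$$

The equations of section 2 are thus exactly those of (28). This is the second result.

### 3.2 The Bosonic Equations

We return to a generalised background and set all fermions to zero. Then $\nabla_me_n=\nabla_ne_m$, where $\nabla$ contains only the target connection. Define

$$
q=\mu^{-1}\nabla_m(\mu\rho^m),\qquad h_a=\Theta^{mn}e_m^be_n^cH_{bca},\qquad r_a=\tfrac18{\rm tr}(\gamma_aP).
$$

Applying (14) with $\delta=\nabla_k$ gives

$$
\begin{aligned}
\tfrac12\bar\rho^k\cdot\nabla_kR&=2G^{mn}\nabla_me_n+\big(N^{lk}e_l\cdot\nabla_ke_j-G^{kl}\partial_kN_{lj}\big)\rho^j,\\
q&=2G^{mn}\nabla_me_n+\big(\tfrac12N^{lk}\partial_jN_{kl}-N^{kl}\partial_kN_{lj}\big)\rho^j .
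\end{aligned}
$$

The first expression minus the second is

$$
\Theta^{kl}\big(\partial_k\mathcal F_{lj}+\tfrac12\partial_j\mathcal F_{kl}\big)\rho^j=-\tfrac12(1+R^T)h .
$$

The explicit $H$ terms in (20) contribute $-\frac12(1-R^T)h$ to $\frac12\omega^b{}_{ba}$. Hence $\frac12\omega^b{}_{ba}=q_a-h_a$, and

$$
\mathcal B=q-h+(1-R^T)X+(1+R^T)K+r . \tag{31}
$$

Under (30), $-\int\mu$ varies into $\frac12\int\mu\,v\cdot(q-h)$. For $v=-\frac12a_n\rho^n$, the variation (30) differs from $(0,a)$ by the reparametrisation $t^m=a_nN^{nm}$. Comparing the two responses gives

$$
\tfrac14\rho^n\cdot(q-h)=\mu^{-1}\partial_m(\mu\Theta^{mn}). \tag{32}
$$

We can now project (31) along a normal vector $\nu$ and along the vectors $\frac14\rho^n$, which span the tangent space. With $X_m=e_m\cdot X$ and $K_m=e_m\cdot K$, the equations are

$$
\nu\cdot\big(G^{mn}\nabla_me_n-\tfrac12h+X+\tfrac12r\big)=0, \tag{33}
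$$

$$
\mathcal G^n\equiv\mu^{-1}\partial_m(\mu\Theta^{mn})+\Theta^{nm}X_m+G^{nm}K_m+\tfrac14\rho^n\cdot r=0 . \tag{34}
$$

The Killing vector is absent from the equation for the embedding. In the gauge field equation it appears as a current, with its index raised by the open string metric.

One might fear that the divergence of (34) imposes a new condition on the brane. It does not, because of the identity

$$
\mu^{-1}(\partial_n-X_n)(\mu\,\mathcal G^n)=\tfrac14\,K\cdot(1-R)\,\mathcal B . \tag{35}
$$

To prove it we use the bosonic equations (1.10), (1.14) and (1.15) of [11]:

$$
\nabla_{(a}K_{b)}=0,\qquad K\cdot X=0,\qquad 2\nabla_{[a}X_{b]}=-K^cH_{abc},
$$

$$
\gamma^a\nabla_a\mathcal S=\gamma(X+K)\mathcal S-H_{abc}\big(\tfrac18\gamma^a\mathcal S\gamma^{bc}+\tfrac1{24}\gamma^{abc}\mathcal S\big), \tag{36}
$$

together with the image of (36) under (6).

Consider first the terms without $r$, and let $\bar q=\mu^{-1}\nabla_m(\mu\bar\rho^m)$. By the first line of (36), the left side of (35) is

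$$
\tfrac14K\cdot\big[q+\bar q-2h-(R+R^T)X\big].
$$

Equation (32) gives $q-\bar q=(1+R)(q-h)$, so that $q+\bar q-2h=(1-R)(q-h)$. This agrees with the right side.

For the RR terms we need the divergence of $\mu\,{\rm tr}\big(\mathcal S(S^T)^{-1}\gamma(\rho^m)\big)$. The three-form part of (22) vanishes by (26). Using this and $\frac12\omega^b{}_{ba}=q_a-h_a$, we find

$$
\begin{aligned}
\mu^{-1}S^T\nabla_m\big(\mu\,(S^T)^{-1}\gamma(\rho^m)\big)={}&\gamma(h)-\tfrac1{12}H_{abc}(\gamma^{abc}+\gamma'^{abc})\\
&+\tfrac18H_{abc}(\gamma^{bc}+\gamma'^{bc})(\gamma^a+\gamma'^a).
\end{aligned}
$$

Since $e^a_m\gamma(\rho^m)=\gamma^a+\gamma'^a$, the term in which $\mathcal S$ is differentiated is fixed by (36) and its image. It is the trace of $P$ with

$$
\gamma(X+K)+(X-K)_a\gamma'^a-H_{abc}\Big[\tfrac18(\gamma'^{bc}\gamma^a+\gamma'^a\gamma^{bc})+\tfrac1{24}(\gamma^{abc}+\gamma'^{abc})\Big].
$$

In the sum of these two expressions, the terms involving $H$ reduce to $\gamma(h)+\frac18H_{abc}[\gamma^{bc},\gamma'^a]$. This vanishes because $R^{ab}H_{abc}=2h_c$. We are left with

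$$
\mu^{-1}\partial_m(\mu\,\rho^m\cdot r)=r\cdot\big[(1+R^T)X+(1-R^T)K\big].
$$

Subtracting $X_m\,\rho^m\cdot r=r\cdot(1+R^T)X$ gives the RR part of (35), which completes the proof.

### 3.3 The Obstruction to an Action

Let $p\ge1$, and let $\phi$ be any function on spacetime. Suppose that, for every embedding, $-e^{-\phi}\mu\,\mathcal G^n$ is the variational derivative of a local functional with respect to $A_n$. This is what we mean by an action of Born–Infeld type. It allows the first term of (28) to be supplemented by any local coupling that reproduces the remaining terms of (34).

Subtract the variational derivative of $-\int e^{-\phi}\mu$, and put $\tilde X=X-d\phi$. Then

$$
J^n=e^{-\phi}\mu\,\big(\Theta^{nm}\tilde X_m+G^{nm}K_m+\tfrac14\rho^n\cdot r\big)
$$

must itself be a variational derivative, so its linearisation in $A$ is self-adjoint. That linearisation is a first-order operator, and its symbol must therefore be antisymmetric. In particular $J^n$ cannot depend on $\partial_lA_n$, with no sum over $n$.

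At a given point choose $g_{mn}=\eta_{mn}$, and let $\mathcal F_{01}=f$ be the only non-zero component of $\mathcal F$. Then $\mu=\sqrt{1-f^2}$, and $S$ is its value at $f=0$ multiplied by the boost $(1\pm f\gamma^{01})/\sqrt{1-f^2}$. It follows that $\mu\,\rho^n\cdot r$ is a rational function of $f$. The other terms in $e^\phi J^0$ and $e^\phi J^1$ are respectively

$$
\frac{f\tilde X_1-K_0}{\sqrt{1-f^2}},\qquad \frac{K_1-f\tilde X_0}{\sqrt{1-f^2}} .
$$

Both $J^0$ and $J^1$ must be independent of $f$. Since $\sqrt{1-f^2}$ is not rational, both numerators vanish identically. The point and the timelike two-plane were arbitrary, and so

$$
K=0,\qquad X=d\phi .
$$

Together with (34) and (35), this establishes the third result.

### 3.4 An Example: The Space-Filling Brane

Choose a gauge in which $B$ is invariant under $K$. Then locally $X=d\phi+i_KB$ [11]. For the D9-brane put $L=e^{-\phi}\mu$. Using $Gg+\Theta\mathcal F=1$, equation (34) becomes

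$$
L^{-1}\partial_m(L\Theta^{mn})+K^n+\Theta^{nm}(i_KdA)_m+\tfrac14\rho^n\cdot r=0 . \tag{37}
$$

At $A=0$ we have $\Theta=-\theta_B$, where $\theta_B$ is the antisymmetric part of $(g+B)^{-1}$. The density $L$ is the open string volume density divided by the open string coupling. If this coupling is constant and the RR source vanishes, then $A=0$ is a solution precisely when

$$
K^n=\nabla^{\rm open}_m\,\theta_B^{mn}.
$$

This is the relation found for Yang–Baxter deformations in [13]. Here it follows from open string $\kappa$-symmetry, and (37) extends it to arbitrary gauge fields and backgrounds.

For an explicit solution, take the flat metric with $H=\mathcal S=X=0$ and $K$ constant, null and non-zero. This satisfies the generalised equations. The configuration $\mathcal F=0$ is not a solution of (34). Let $x^1$ be a Cartesian spatial coordinate with $K\cdot\partial x^1=0$, and take

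$$
\mathcal F=x^1\,dx^1\wedge K_mdx^m .
$$

Then $\mu=1$, $\Theta^{mn}=-\mathcal F^{mn}$ and $G^{mn}=\eta^{mn}-(x^1)^2K^mK^n$. Hence $\partial_m\Theta^{mn}=-K^n$ and $G^{nm}K_m=K^n$, so (34) holds exactly. The same field solves (33) and (34) on any flat D$p$-brane with $p\ge2$ that contains $K$ and the $x^1$ direction.

## 4 Comments

We have shown that the open string determines the complete classical dynamics of a D-brane in all the backgrounds (2)–(5) allowed by the closed string. Boundary $\kappa$-symmetry puts no further restriction on the background, beyond the requirement that the brane equations have a solution. That requirement can be non-trivial. For $p=0$, for instance, (34) has no derivative term, and it relates the component of $K$ along the worldline to the RR zero-form.

The obstruction of section 3.3 concerns actions whose gauge field equation has the Born–Infeld normalisation. We have not excluded actions with auxiliary fields or more general integrating factors. The second construction in [1], in which a D$p$-brane ends on a D$(p+2)$-brane, starts from the action (28), and we have not extended it to $K\ne0$.

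The generalised supergravity equations are related to scale invariance of the closed string sigma model [12]. It would be interesting to know whether (33) and (34) have the same meaning at the boundary, as the role of Killing vectors in bosonic boundary flows [18] suggests. It would also be interesting to repeat the closure argument with the boundary fermions of [7], and so treat coincident branes.

## Appendix

The matrices $\gamma^a_{\alpha\beta}$ and $\gamma^{a\,\alpha\beta}$ are the symmetric $16\times16$ Weyl blocks of the Dirac matrices, with $\gamma^a\gamma^b+\gamma^b\gamma^a=2\eta^{ab}$. For anticommuting spinors $u\gamma^av=-v\gamma^au$, and

$$
(u\gamma_av)\gamma^aw+(v\gamma_aw)\gamma^au+(w\gamma_au)\gamma^av=0 . \tag{A.1}
$$

Writing $\gamma^{ab}=\eta^{ab}-\gamma^b\gamma^a$ and $\lambda=\gamma^a\Lambda_a$, and using (A.1), we obtain

$$
\begin{aligned}
(\epsilon\gamma_a\Lambda_b)\gamma^{ab}\eta-(\eta\gamma_a\Lambda_b)\gamma^{ab}\epsilon
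&=(\epsilon\lambda)\eta-(\eta\lambda)\epsilon-(\epsilon\gamma_a\eta)\gamma^b\gamma^a\Lambda_b\\
&=\tau_\lambda(\epsilon,\eta)-2(\epsilon\gamma^a\eta)\Lambda_a .
\end{aligned} \tag{A.2}
$$

**The traces (23).** A matrix of the form $Y\epsilon=(\epsilon\nu_1)\nu_2$ has $\langle Y\rangle_a=\frac1{16}\nu_1\gamma_a\nu_2$. We also need

$$
\gamma^b\gamma_a\gamma_b=-8\gamma_a,\qquad
\gamma_b\gamma_a\gamma^{bc}=-16\delta_a^c+7\gamma^c\gamma_a,\qquad
\gamma^c\gamma_a\gamma^b\gamma_c=16\delta^b_a-6\gamma^b\gamma_a .
$$

The first identity gives $\langle Y_1\rangle$ and the RR term in (24). The second gives $\langle Y_3\rangle$. The third gives

$$
\langle Y_4\rangle_a=-\tfrac1{16}\lambda\gamma_a\chi'-\Lambda_a\chi'+\big(\Lambda_a\chi'-\tfrac6{16}\lambda\gamma_a\chi'\big)=-\tfrac7{16}\lambda\gamma_a\chi'.
$$

Finally,

$$
\langle Y_2\rangle_a=-\tfrac i{16}\big(\Lambda_c\gamma^b\gamma_a\gamma^c\Lambda_b+8\Lambda_c\gamma_a\Lambda^c\big).
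$$

The second term vanishes because the spinors anticommute. The matrix $\gamma^b\gamma_a\gamma^c+\gamma^c\gamma_a\gamma^b$ is symmetric both in $bc$ and in its spinor indices, so the first term equals $-\lambda\gamma_a\lambda=0$.

**The solutions of (25).** After the anticommuting parameters are removed, (25) states that

$$
2(\xi Y\xi)\,\xi=(\xi\gamma^a\xi)\,\gamma_aY\xi \tag{A.3}
$$

for every commuting spinor $\xi$. This condition is linear and Lorentz covariant. The one-form, three-form and five-form parts of $Y$ are inequivalent irreducible representations, so each can be tested separately.

- One-forms satisfy (A.3), since $(\xi\gamma^a\xi)\gamma_a\xi=0$.
- For a five-form, take $\xi$ to be a complex pure spinor. The right side vanishes, but the left side is non-zero for some five-form.
- For a three-form the left side vanishes. Take $\xi$ real and non-zero, so that $(\xi\gamma^a\xi)\gamma_a$ has rank eight. As $Y$ runs over all antisymmetric matrices, $Y\xi$ fills a fifteen-dimensional space, so the right side cannot always vanish.

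Hence $Y$ is a one-form.

## References

[1] C.S. Chu, P.S. Howe and E. Sezgin, *Strings and D-branes with boundaries*, hep-th/9801202.

[2] P.S. Howe and E. Sezgin, *Superbranes*, hep-th/9607227.

[3] M. Cederwall, A. von Gussich, B.E.W. Nilsson, P. Sundell and A. Westerberg, *The Dirichlet super-p-branes in ten-dimensional type IIA and IIB supergravity*, hep-th/9611159; E. Bergshoeff and P.K. Townsend, *Super D-branes*, hep-th/9611173; M. Aganagic, C. Popescu and J.H. Schwarz, *D-brane actions with local kappa symmetry*, hep-th/9610249.

[4] I.A. Bandos, D.P. Sorokin and M. Tonin, *Generalized action principle and superfield equations of motion for D=10 D-p-branes*, hep-th/9701127.

[5] P.S. Howe, O. Raetzel and E. Sezgin, *On brane actions and superembeddings*, hep-th/9804051.

[6] C.S. Chu, P.S. Howe, E. Sezgin and P.C. West, *Open superbranes*, hep-th/9803041.

[7] P.S. Howe, U. Lindström and L. Wulff, *Superstrings with boundary fermions*, hep-th/0505067.

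[8] V. Akulov, I. Bandos, W. Kummer and V. Zima, *On D=10 Dirichlet super-9-brane: superembedding approach*, hep-th/9802032; S.F. Kerstan, *Supersymmetric Born–Infeld from the D9-brane*, hep-th/0204225.

[9] N. Berkovits and V. Pershin, *Supersymmetric Born–Infeld from the pure spinor formalism of the open superstring*, hep-th/0205154; S. Hanazawa and M. Sakaguchi, *Supersymmetric DBI equations in diverse dimensions from BRS invariance of pure spinor superstring*, arXiv:1904.12330.

[10] B.C. Vallilo, *D-branes and nonlinear interactions in the AdS pure spinor string*, arXiv:2607.26343.

[11] L. Wulff and A.A. Tseytlin, *Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations*, arXiv:1605.04884.

[12] G. Arutyunov, S. Frolov, B. Hoare, R. Roiban and A.A. Tseytlin, *Scale invariance of the η-deformed AdS₅×S⁵ superstring, T-duality and modified type II equations*, arXiv:1511.05795.

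[13] T. Araujo, E. Ó Colgáin, J. Sakamoto, M.M. Sheikh-Jabbari and K. Yoshida, *I in generalized supergravity*, arXiv:1708.03163.

[14] C.G. Callan, C. Lovelace, C.R. Nappi and S.A. Yost, *Loop corrections to superstring equations of motion*, Nucl. Phys. B308 (1988) 221; E. Bergshoeff, R. Kallosh, T. Ortín and G. Papadopoulos, *κ-symmetry, supersymmetry and intersecting branes*, hep-th/9705040.

[15] I.A. Bandos, D. Sorokin and D. Volkov, *On the generalized action principle for superstrings and supermembranes*, hep-th/9502141.

[16] L. Wulff, *The type II superstring to order θ⁴*, arXiv:1304.6422.

[17] L. Martucci, J. Rosseel, D. Van den Bleeken and A. Van Proeyen, *Dirac actions for D-branes on backgrounds with fluxes*, hep-th/0504041; I. Bandos and D. Sorokin, *Aspects of D-brane dynamics in supergravity backgrounds with fluxes, kappa-symmetry and equations of motion. Part IIB*, hep-th/0607163.

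[18] I. Bakas and C. Sourdis, *Dirichlet sigma models and mean curvature flow*, arXiv:0704.3985.
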